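\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Act}{{\rm Act}}
\newcommand{\Erg}{{\rm Erg}}
\newcommand{\WM}{{\rm WM}}
\newcommand{\Ad}{{\rm Ad}\,}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\op}{{\rm op}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Fb}{{\mathbb F}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}

\begin{document}

\title[Turbulence and property T]{Turbulence, property T, and actions on the hyperfinite II$_1$ factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a countably infinite group fails to have property T if and only if conjugation on the space of its weakly mixing actions on the hyperfinite II$_1$ factor $R$ is generically turbulent. For every second countable locally compact group without property T, the generic action on $R$ is disjoint from any prescribed trace-preserving action and from all commutative actions at once. For a countably infinite group with property T, the generic ergodic action and the generic weakly mixing action on $R$ are classified up to conjugacy by countable structures.
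\end{abstract}

\maketitle

\section{Introduction}

The classification of a family of dynamical systems can fail for two different reasons. The family may contain some specially built systems which encode an intractable problem. Or the difficulty may be present in the typical system, so that it survives the removal of any small set of exceptions. Suppose that we are looking for a {\it classification by countable structures}, that is, a Borel assignment of structures in a countable language whose isomorphism type is a complete invariant. Then the second kind of failure is detected by Hjorth's theory of turbulence \cite{Hj}.

Let a Polish group act continuously on a Polish space. A point $x$ is {\it turbulent} if, for all open neighbourhoods $U$ of $x$ and $V$ of the identity, the points that can be reached from $x$ by finitely many moves from $V$ without leaving $U$ form a somewhere dense set. The action is {\it turbulent} if all points are turbulent and all orbits are dense and meager, and {\it generically turbulent} if it is turbulent on some invariant dense $G_\delta$ set. In the latter case no invariant comeager Borel set admits classification by countable structures \cite[Thm.\ 3.18 and Cor.\ 3.19]{Hj}.

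Foreman and Weiss established turbulence for conjugation on the free ergodic measure-preserving actions of a countably infinite amenable group \cite{FW}; see \cite{Ke} for the surrounding theory. Kerr, Li, and Pichot obtained the counterpart for free actions of such a group on the hyperfinite II$_1$ factor $R$ \cite[Thm.\ 5.14]{KLP}. For an arbitrary second countable locally compact group they constructed a turbulent point with dense orbit, and thereby reduced generic turbulence to the question of whether all conjugacy classes are meager \cite[Thm.\ 5.11]{KLP}. Their proof of meagerness requires amenability twice, through Connes-Narnhofer-Thirring entropy and through Ocneanu's theorem \cite{Oc}, which makes the class of the Bernoulli shift dense. They also showed that the weakly mixing actions of any countably infinite group on $R$ are not classifiable by countable structures \cite[Thm.\ 4.4]{KLP}. That argument uses a special family of Bogoliubov actions and does not address the generic action.

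In this paper we show that the dividing line for turbulence is Kazhdan's property T. Let $G$ be any second countable locally compact group without property T. We prove that the generic action of $G$ on $R$ is disjoint from any prescribed trace-preserving action (Theorem~\ref{T-disjoint}). This is a noncommutative form of a theorem of del Junco for $G=\Zb$ \cite{dJ}. The generic action is moreover disjoint from all commutative actions simultaneously, so that it has no invariant Abelian subalgebra other than $\Cb$ (Theorem~\ref{T-abelian}). It follows that all conjugacy classes are meager, and that conjugation is generically turbulent on the spaces of all actions, of ergodic actions, and of weakly mixing actions (Theorem~\ref{T-turbulent}).

For a countably infinite group with property T we prove the opposite conclusion. Outside a meager set, the ergodic actions on $R$ are classified by countable structures, and so are the weakly mixing ones (Theorem~\ref{T-classifiable}). Thus generic turbulence on either of these two spaces characterizes the absence of property T among countably infinite groups (Theorem~\ref{T-main}).

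Without property T there are ergodic measure-preserving actions with almost invariant partitions, as Connes and Weiss discovered \cite{CW}. Such partitions were used to perturb actions in \cite{GW,KP}. We place copies of a given action over the members of the partition, but we make the copies almost {\it free} from one another. This can be done inside a hyperfinite algebra. Nearby translates of an element then behave as before, while distant translates become almost free, and the norm estimate for free sums \cite{Pw,Vo} prevents them from being correlated with a system fixed in advance. This mechanism replaces entropy, and it is available only in the noncommutative setting.

With property T, all ergodic actions have a common spectral gap. We use it to build an expander code over the group, in the manner of Tanner \cite{Ta} and Sipser and Spielman \cite{SS}. In an ergodic action, two approximate operator-valued solutions to the equations of the code are either very close or far apart, and so the solutions fall into countably many clusters. Deriving countability from rigidity in this way goes back to Connes \cite{Co80} and Popa \cite{Po}, and a related shattering phenomenon for parity check subshifts was found by Austin, Bowen, and Shriver \cite{ABS}. The main difficulty is that solutions generate Abelian algebras, whereas the orbit of an element of $R$ can be arbitrarily noncommutative. We overcome it by a wreath product construction which writes any symmetry as a product of three coordinates of solutions while preserving both hyperfiniteness and weak mixing.

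Section~2 fixes notation and collects the results that we quote. Groups without property T are treated in Section~3 and groups with property T in Section~4. Section~5 assembles the characterization and indicates what it leaves open.

\section{Trace-preserving actions}

Throughout, $G$ is a second countable locally compact group. By a {\it tracial algebra} we mean a von Neumann algebra with separable predual and a specified faithful normal tracial state, always written $\tau$. We put $\|x\|_2=\tau(x^*x)^{1/2}$ and call $x$ {\it centred} if $\tau(x)=0$. An {\it embedding} is a unital trace-preserving $^*$-homomorphism. A {\it system} $(M,\beta)$ is a tracial algebra with a continuous trace-preserving action of $G$. It is {\it ergodic} if the representation on $L^2(M)\ominus\Cb$ has no nonzero invariant vector, and {\it weakly mixing} if this representation has no nonzero finite-dimensional subrepresentation. We use freely Connes's theorem that every injective II$_1$ factor with separable predual is isomorphic to $R$ \cite{Co76}.

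In the Polish space $\Act(G,R)$ of continuous actions on $R$, a neighbourhood basis at $\alpha$ is formed by the sets
\[ Y_{\alpha,K,\Omega,\delta}=\{\beta:\|\beta_s(z)-\alpha_s(z)\|_2<\delta\text{ for all }s\in K,\ z\in\Omega\}, \]
where $K\subseteq G$ is compact, $\Omega$ is a finite subset of the unit ball of $R$, and $\delta>0$. The group $\Aut(R)$ acts on this space by conjugation. The ergodic actions and the weakly mixing actions form invariant $G_\delta$ subsets $\Erg(G,R)$ and $\WM(G,R)$, which are Polish spaces in their own right. We need the following two results.

\begin{theorem}[{\cite[Thms.\ 3.8 and 4.2]{KP}}]\label{T-KP}
If $G$ does not have property T, then the weakly mixing actions are dense in $\Act(G,R)$, and also in the similarly topologized space of measure-preserving actions on a standard atomless probability space.
\end{theorem}

\begin{theorem}[{\cite[Thm.\ 5.11]{KLP}}]\label{T-KLP}
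If $G$ does not have property T and every orbit in $\Act(G,R)$ is meager, then the actions of $\Aut(R)$ on $\Act(G,R)$ and on $\WM(G,R)$ are generically turbulent.
\end{theorem}

All of our density arguments pass through the next lemma.

\begin{lemma}\label{L-transfer}
Let $\alpha\in\Act(G,R)$ and let $K$, $\Omega$, $\delta$ be as above. Let $(M,\beta)$ be a system with $M$ injective, and let $\iota:R\to M$ be an embedding with $\|\beta_s(\iota(z))-\iota(\alpha_s(z))\|_2<\delta$ for all $s\in K$ and $z\in\Omega$. Then there are a $\beta'\in Y_{\alpha,K,\Omega,3\delta}$ and an equivariant embedding $\theta:(M,\beta)\to(R,\beta')$ with $\|\theta(\iota(z))-z\|_2<\delta$ for all $z\in\Omega$. If $M\cong R$ then $\theta$ can be taken to be an isomorphism.
\end{lemma}

\begin{proof}
The Bernoulli crossed product $(M\otimes M_2)^{\vt\Zb}\rtimes\Zb$ is an injective II$_1$ factor. Let $G$ act on it by $\beta\otimes\id$ in every tensor factor and trivially on the unitary implementing the shift. Since it contains $M$ equivariantly, we may assume that $M\cong R$.

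The set $\Omega'=\Omega\cup\{\alpha_s(z):s\in K,\ z\in\Omega\}$ is $\|\cdot\|_2$-compact, so there is a matrix subfactor $N\subseteq R$ at distance less than $\delta/2$ from each of its elements. Any two embeddings of $N$ into a II$_1$ factor are unitarily conjugate. Hence there is an isomorphism $\theta:M\to R$ such that $\theta\circ\iota$ is the identity on $N$, and then $\|\theta(\iota(z))-z\|_2<\delta$ for $z\in\Omega'$. Put $\beta'_s=\theta\beta_s\theta^{-1}$. For $s\in K$ and $z\in\Omega$, consecutive terms of
\[ \beta'_s(z),\qquad \theta(\beta_s(\iota(z))),\qquad \theta(\iota(\alpha_s(z))),\qquad \alpha_s(z) \]
are at distance less than $\delta$.
\end{proof}

A {\it Markov map} $\Phi:N\to M$ between tracial algebras is a trace-preserving unital completely positive (u.c.p.) map. It contracts $\|\cdot\|_2$, and its Hilbert space adjoint $\Phi^*$ is a Markov map from $M$ to $N$, characterized by $\tau(x\Phi(y))=\tau(\Phi^*(x)y)$. Two systems are {\it disjoint} if the only equivariant Markov map between them is $y\mapsto\tau(y)1$. This is equivalent to the product joining being the only joining \cite[Sect.\ 5.1]{KLP}, and it is a symmetric relation by passage to adjoints. For a system $(N,\gamma)$ we denote by $\gamma^\perp$ the set of actions in $\Act(G,R)$ which are disjoint from it.

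Given a centred contraction $x\in R$, a contraction $y\in N$, and $\varepsilon>0$, let $F_\gamma(x,y,\varepsilon)$ be the set of all $\beta\in\Act(G,R)$ for which some equivariant Markov map $\Phi:(N,\gamma)\to(R,\beta)$ satisfies $|\tau(x\Phi(y))|\geq\varepsilon$. The following is a variant of \cite[Lemma 5.7]{KLP}.

\begin{lemma}\label{L-closed}
Each $F_\gamma(x,y,\varepsilon)$ is closed, and the complement of $\gamma^\perp$ is a union of countably many of these sets.
\end{lemma}

\begin{proof}
Let $\beta^k\to\beta$, with $\Phi_k$ witnessing that $\beta^k\in F_\gamma(x,y,\varepsilon)$. A point-weak$^*$ cluster point $\Phi$ of $(\Phi_k)$ is a Markov map with $|\tau(x\Phi(y))|\geq\varepsilon$. It is equivariant, as we see by passing to the limit in $\tau(\beta^k_s(z)\Phi_k(\gamma_s(w)))=\tau(z\Phi_k(w))$ for $z\in R$ and $w\in N$. For the second assertion, let $x$ and $y$ range over countable $\|\cdot\|_2$-dense sets and $\varepsilon$ over the positive rationals.
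\end{proof}

\section{Groups without property T}

\subsection{Correlation and freeness}
Let $x=(x_1,\dots,x_r)$ be a tuple in a tracial algebra $M$ and $y=(y_1,\dots,y_r)$ a tuple of contractions in a finite-dimensional $C^*$-algebra $D$. We set
\[ c(x,y)=\sup\bigg\{\bigg|\frac1r\sum_{j=1}^r\tau(x_j\Phi(y_j))\bigg|:\Phi:D\to M\text{ is u.c.p.}\bigg\}. \]
Composing with a conditional expectation shows that this number does not change when $M$ is embedded in a larger tracial algebra. Also,
\begin{equation}\label{E-lip}
|c(x,y)-c(x',y)|\leq\max_j\|x_j-x'_j\|_2 .
\end{equation}

\begin{lemma}\label{L-usc}
Let $x^m$ be a norm-bounded sequence of $r$-tuples in tracial algebras $M^m$ which converges in $^*$-distribution to a tuple $x$. Then $\limsup_m c(x^m,y)\leq c(x,y)$.
\end{lemma}

\begin{proof}
Pass to a subsequence along which the limit supremum is a limit, and choose u.c.p.\ maps $\Phi_m:D\to M^m$ which come within $1/m$ of the suprema. They define a u.c.p.\ map from $D$ into a tracial ultraproduct of the $M^m$. There the tuple represented by $(x^m)_m$ generates a copy of the tracial algebra generated by $x$. Now compose with the conditional expectation onto this copy.
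\end{proof}

For $n\geq2$, write $R^{*n}$ for the tracial free product of $n$ copies of $R$ and $\kappa_1,\dots,\kappa_n:R\to R^{*n}$ for the canonical embeddings. The first paragraph of the next proof is the standard argument of Powers \cite{Pw}, which gives a weak form of Voiculescu's inequality \cite{Vo}.

\begin{lemma}\label{L-free}
Let $A$ be an Abelian tracial algebra. For $j=1,\dots,r$, let $p_{j,1},\dots,p_{j,n}\in A$ be projections with sum $1$ and let $z_j\in R$ be a centred contraction. Put $x_j=\sum_ip_{j,i}\otimes\kappa_i(z_j)\in A\vt R^{*n}$. Then for all $D$ and $y$ as above,
\[ c(x,y)\leq2\bigg(\sum_{i=1}^n\Big\|\frac1r\sum_{j=1}^rp_{j,i}\Big\|_2^2\bigg)^{1/2}. \]
\end{lemma}

\begin{proof}
Let $Q_i$ be the projection of $L^2(R^{*n})$ onto the closed span of the reduced words whose first letter comes from the $i$th copy of $R$. These projections are pairwise orthogonal, and $(1-Q_i)\kappa_i(z)(1-Q_i)=0$ for centred $z$. Suppose that $w_i\in\kappa_i(R)\otimes D^\op$ is a sum of elementary tensors with centred first leg. Writing $Q_i$ also for $Q_i\otimes1$, we have $w_i=Q_iw_i+(1-Q_i)w_iQ_i$. The operators $Q_iw_i$ have orthogonal ranges and the operators $(1-Q_i)w_iQ_i$ have orthogonal supports. Therefore
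\begin{equation}\label{E-powers}
\Big\|\sum_iw_i\Big\|\leq2\Big(\sum_i\|w_i\|^2\Big)^{1/2}.
\end{equation}

For a map $f:\{1,\dots,r\}\to\{1,\dots,n\}$ put $q_f=\prod_jp_{j,f(j)}$. These are central projections of $A\vt R^{*n}$ with sum $1$, and $q_fx_j=q_f\otimes\kappa_{f(j)}(z_j)$. By \eqref{E-powers}, the element $w=\frac1r\sum_jx_j\otimes y_j^\op$ satisfies
\[ \|(q_f\otimes1)w\|\leq\frac2r\Big(\sum_i|f^{-1}(i)|^2\Big)^{1/2}. \]
Let $\Phi:D\to A\vt R^{*n}$ be u.c.p. The formula $\omega(a\otimes b^\op)=\tau(a\Phi(b))$ defines a state, since
\[ \omega\Big(\Big(\sum_ka_k\otimes b_k^\op\Big)^*\Big(\sum_la_l\otimes b_l^\op\Big)\Big)=\sum_{k,l}\tau(a_l\Phi(b_lb_k^*)a_k^*)\geq0 . \]
As $\omega(q_f\otimes1)=\tau(q_f)$, we obtain
\[ |\omega(w)|\leq\sum_f\tau(q_f)\|(q_f\otimes1)w\|\leq\frac2r\Big(\sum_i\sum_f\tau(q_f)|f^{-1}(i)|^2\Big)^{1/2}. \]
This is the required bound, because $\sum_jp_{j,i}=\sum_f|f^{-1}(i)|q_f$.
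\end{proof}

The algebra $R^{*n}$ is not injective, but it can be approximated equivariantly by injective algebras.

\begin{lemma}\label{L-approx}
Let $\alpha\in\Act(G,R)$ and $n\geq2$. There are systems $(M^m,\beta^m)$ with $M^m$ injective, and equivariant embeddings $\kappa_1^m,\dots,\kappa_n^m:(R,\alpha)\to(M^m,\beta^m)$, such that
\[ \lim_{m\to\infty}\tau(\kappa^m_{i_1}(z_1)\cdots\kappa^m_{i_k}(z_k))=\tau(\kappa_{i_1}(z_1)\cdots\kappa_{i_k}(z_k)) \]
for all $k$, all indices $i_1,\dots,i_k$, and all $z_1,\dots,z_k\in R$.
\end{lemma}

\begin{proof}
Let $m\geq2$. The free product of $n$ copies of $\Zb/m\Zb$ is residually finite. It thus has a finite quotient $\Gamma_m$ in which no nonempty reduced word with at most $m$ syllables is trivial. Let $a_1,\dots,a_n\in\Gamma_m$ be the images of the generators, and let $e_{i,1},\dots,e_{i,m}$ be the spectral projections of $a_i$ in the group algebra $\Cb\Gamma_m$. Each has trace $1/m$. Put $M^m=\Cb\Gamma_m\otimes R^{\vt m}$ and $\beta^m=\id\otimes\alpha^{\otimes m}$. Writing $z^{(l)}$ for the copy of $z$ in the $l$th tensor factor, define
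\[ \kappa_i^m(z)=\sum_{l=1}^me_{i,l}\otimes z^{(l)} . \]
This is an equivariant embedding.

It suffices to show that the limit is zero when the $z_j$ are centred contractions and consecutive indices are distinct. Put $\bar z=\frac1m\sum_lz^{(l)}$. For a centred contraction $z$ we have $\|\bar z\|\leq1$ and $\|\bar z\|_2\leq m^{-1/2}$, while
\[ \kappa_i^m(z)-1\otimes\bar z\in\sum_{t=1}^{m-1}a_i^t\otimes R^{\vt m}. \]
By the choice of $\Gamma_m$, the product of the elements $\kappa_{i_j}^m(z_j)-1\otimes\bar z_j$ has trace zero when $m\geq k$. Restoring the terms $1\otimes\bar z_j$ one at a time changes the trace by at most $k2^km^{-1/2}$.
\end{proof}

\subsection{Disjointness and turbulence}
The order of the quantifiers in the following lemma is essential: the group elements are chosen before $D$ is.

\begin{lemma}\label{L-key}
Suppose that $G$ does not have property T. Let $U\subseteq\Act(G,R)$ be a nonempty open set, $x\in R$ a centred contraction, and $\varepsilon>0$. Then there are $s_1,\dots,s_r\in G$ such that, for every finite-dimensional $C^*$-algebra $D$ and every $r$-tuple $y$ of contractions in $D$, some $\beta\in U$ satisfies
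\[ c\big((\beta_{s_1}(x),\dots,\beta_{s_r}(x)),y\big)<\varepsilon . \]
\end{lemma}

\begin{proof}
Take $Y_{\alpha,K,\Omega,3\delta}\subseteq U$ with $x\in\Omega$ and $\delta<\varepsilon/2$, and take $n\geq 2$ with $2\sqrt{2/n}<\varepsilon/2$. By Theorem~\ref{T-KP} we can approximate the trivial action on an atomless probability space by an ergodic one. This gives an ergodic Abelian system $(A,\sigma)$ and projections $p_1,\dots,p_n\in A$ of trace $1/n$ and sum $1$ such that
\[ \sum_i\|\sigma_s(p_i)-p_i\|_2<\delta\qquad(s\in K). \]
Consider the closed convex hull of the orbit of $(p_1,\dots,p_n)$ in $L^2(A)^{\oplus n}$. Its element of least norm is invariant, and so by ergodicity it equals $(1/n,\dots,1/n)$. Hence there are $s_1,\dots,s_r\in G$, with repetitions allowed, such that
\begin{equation}\label{E-spread}
\sum_{i=1}^n\Big\|\frac1r\sum_{j=1}^r\sigma_{s_j}(p_i)\Big\|_2^2<\frac2n .
\end{equation}

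Now let $D$ and $y$ be given. With the notation of Lemma~\ref{L-approx}, define embeddings $\iota_m:R\to A\vt M^m$ by $\iota_m(z)=\sum_ip_i\otimes\kappa_i^m(z)$. We have
\[ (\sigma\otimes\beta^m)_s(\iota_m(z))=\sum_i\sigma_s(p_i)\otimes\kappa_i^m(\alpha_s(z)), \]
and for $s\in K$ and $z\in\Omega$ this is at distance less than $\delta$ from $\iota_m(\alpha_s(z))$. The tuples $x^m$ with entries $x_j^m=(\sigma\otimes\beta^m)_{s_j}(\iota_m(x))$ converge in $^*$-distribution to the tuple with entries $\sum_i\sigma_{s_j}(p_i)\otimes\kappa_i(\alpha_{s_j}(x))$. By Lemmas~\ref{L-usc} and \ref{L-free} and \eqref{E-spread}, we can fix an $m$ with $c(x^m,y)<\varepsilon/2$.

Lemma~\ref{L-transfer} yields a $\beta\in U$ and an equivariant embedding $\theta:A\vt M^m\to(R,\beta)$ with $\|\theta(\iota_m(x))-x\|_2<\delta$. Then $\|\theta(x^m_j)-\beta_{s_j}(x)\|_2<\delta$ for all $j$, and \eqref{E-lip} finishes the proof.
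\end{proof}

We will combine this with the observation that an equivariant Markov map $\Phi:(N,\gamma)\to(R,\beta)$ satisfies
\begin{equation}\label{E-average}
\tau(x\Phi(y))=\frac1r\sum_{j=1}^r\tau\big(\beta_{s_j}(x)\Phi(\gamma_{s_j}(y))\big)
\end{equation}
for all $x\in R$, $y\in N$, and $s_1,\dots,s_r\in G$.

\begin{theorem}\label{T-disjoint}
Suppose that $G$ does not have property T. Then for every system $(N,\gamma)$ the set $\gamma^\perp$ is a dense $G_\delta$ in $\Act(G,R)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L-closed} it suffices to show that no $F_\gamma(x,y,\varepsilon)$ contains a nonempty open set $U$.

Assume first that $N=R$. Take $s_1,\dots,s_r$ as in Lemma~\ref{L-key} for $U$, $x$, and $\varepsilon/2$. Choose a matrix subfactor $D\subseteq N$ and contractions $y_j\in D$ with $\|y_j-\gamma_{s_j}(y)\|_2<\varepsilon/2$, and let $\beta\in U$ be the action which the lemma provides for this tuple. By \eqref{E-average}, every equivariant Markov map $\Phi:(N,\gamma)\to(R,\beta)$ satisfies $|\tau(x\Phi(y))|<\varepsilon$. So $\beta\notin F_\gamma(x,y,\varepsilon)$.

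Now let $N$ be arbitrary and suppose that $U\subseteq F_\gamma(x,y,\varepsilon)$. Fix an integer $k>\varepsilon^{-2}$. By the case already proved and the Baire category theorem, we can successively choose pairwise disjoint actions $\beta^1,\dots,\beta^k\in U$. Take equivariant Markov maps $\Phi_l:(N,\gamma)\to(R,\beta^l)$ with $|\tau(x\Phi_l(y))|\geq\varepsilon$. For $l\neq l'$ the map $\Phi_{l'}\Phi_l^*$ is an equivariant Markov map between disjoint systems, so it annihilates $x$. The vectors $\Phi_l^*(x)\in L^2(N)$ are therefore pairwise orthogonal. They have norm at most $1$, and Bessel's inequality gives
\[ k\varepsilon^2\leq\sum_l|\tau(\Phi_l^*(x)y)|^2\leq\|y\|_2^2\leq1, \]
a contradiction.
\end{proof}

\begin{theorem}\label{T-abelian}
Suppose that $G$ does not have property T. Then there is a dense $G_\delta$ set of actions in $\Act(G,R)$ each of which is disjoint from every Abelian system. For such an action the only invariant Abelian von Neumann subalgebra is $\Cb$, and every invariant von Neumann subalgebra is a factor.
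\end{theorem}

\begin{proof}
Let $\zeta^r=(\zeta_1,\dots,\zeta_r)$ be the tuple of coordinate functions in $C(\{\pm1\}^r)$. For a centred contraction $x\in R$ and $\varepsilon>0$, consider the set of all $\beta$ such that $c((\beta_{s_j}(x))_{j=1}^r,\zeta^r)<\varepsilon$ for some $r$ and some $s_1,\dots,s_r\in G$. It is open by \eqref{E-lip} and dense by Lemma~\ref{L-key}. Let $\beta$ belong to all of these sets as $x$ ranges over a countable dense set and $\varepsilon$ over the positive rationals.

Let $(N,\gamma)$ be Abelian and $y\in N$ a self-adjoint contraction. Given $s_1,\dots,s_r$, the linear map $C(\{\pm1\}^r)\to N$ which sends the indicator function of $\omega$ to $\prod_j\frac12(1+\omega_j\gamma_{s_j}(y))$ is u.c.p., and it takes $\zeta_j$ to $\gamma_{s_j}(y)$. By \eqref{E-average}, every equivariant Markov map $\Phi:(N,\gamma)\to(R,\beta)$ thus satisfies $\tau(x\Phi(y))=0$ for all centred $x$. This proves disjointness. For the last sentence, note that the inclusion of an invariant subalgebra is an equivariant Markov map, and that the centre of an invariant subalgebra is invariant.
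\end{proof}

\begin{theorem}\label{T-turbulent}
Let $G$ be a second countable locally compact group without property T. Then every conjugacy class in $\Act(G,R)$ is meager, and the actions of $\Aut(R)$ on $\Act(G,R)$, $\Erg(G,R)$, and $\WM(G,R)$ are generically turbulent.
\end{theorem}

\begin{proof}
No conjugate of $\alpha$ lies in $\alpha^\perp$, so the class of $\alpha$ is meager by Theorem~\ref{T-disjoint}. Theorem~\ref{T-KLP} now gives generic turbulence on $\Act(G,R)$ and $\WM(G,R)$. The latter is an invariant dense $G_\delta$ subset of $\Erg(G,R)$ by Theorem~\ref{T-KP}, which settles the remaining case.
\end{proof}

\section{Groups with property T}

In this section $G$ is countably infinite and has property T. Its identity is written $1$. We fix $s_1,\dots,s_n\in G$, with repetitions allowed, such that
\begin{equation}\label{E-gap}
\Delta=\frac1{2n}\sum_{j=1}^n(s_j+s_j^{-1})\quad\text{has norm at most }\frac14
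\end{equation}
in every unitary representation without nonzero invariant vectors. To obtain such an element, note that the average over a finite symmetric Kazhdan set containing $1$ has norm bounded away from $1$ in all of these representations, and take a high power of this average.

\subsection{Expander codes}
The subsets of $G$ form an $\Fb_2[G]$-module under symmetric difference, written additively, and left translation. Put $e=\{1\}$. The finite sets form the submodule $L_0$ with basis $\{ge:g\in G\}$.

\begin{lemma}\label{L-module}
There are a countable module $L$ of subsets of $G$ containing $L_0$, and a finite subgroup $A\subseteq L$ containing $e$, such that
\begin{enumerate}
\item a character of $L$ which is nontrivial on $A$ is nontrivial on more than half of the $2n$ groups $s_j^{\pm1}A$, counted with multiplicity,
\item every nonzero element of $L$ or of $L/L_0$ has infinite $G$-orbit.
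\end{enumerate}
\end{lemma}

\begin{proof}
Take a finite field $\Fb$ of characteristic $2$ containing $2n+1$ distinct elements $t_0,t_1^\pm,\dots,t_n^\pm$. Let $V$ be the space of polynomials over $\Fb$ of degree less than $n$, and put
\[ C=\{f\in V^G:f_g(t_j^+)=f_{gs_j}(t_j^-)\text{ for all }g\in G\text{ and }j=1,\dots,n\}. \]
This is a compact Abelian group of exponent $2$, on which $G$ acts by $(hf)_g=f_{h^{-1}g}$. A nonzero element of $V$ is nonzero at more than $n$ of the points $t_j^\pm$. Hence
\begin{equation}\label{E-distance}
f\in C,\ f_1\neq0\quad\Longrightarrow\quad\text{more than half of the }2n\text{ terms }f_{s_j^{\pm1}}\text{ are nonzero}.
\end{equation}

We claim that the map $f\mapsto(f_g(t_0))_{g\in G}$ from $C$ to $\Fb^G$ is onto. By compactness it suffices to show that for every finite $T\subseteq G$ we can choose $f_g$ for $g\in T$, with arbitrarily prescribed values at $t_0$, so as to satisfy the equations that involve only elements of $T$. We induct on $|T|$. Apply \eqref{E-gap} to the indicator function of $T$ in the right regular representation. It shows that for some $g\in T$ at most $n/2$, and hence at most $n-1$, of the $2n$ terms $gs_j^{\pm1}$ lie in $T$. Solve the problem on $T\setminus\{g\}$. The remaining equations can be met by prescribing $f_g$ at no more than $n-1$ of the points $t_j^\pm$; if $s_j=1$ we prescribe the value $0$ at both $t_j^+$ and $t_j^-$. Together with the value at $t_0$ this makes at most $n$ conditions, and Lagrange interpolation proves the claim.

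The dual $\hat C$ is a countable $\Fb_2[G]$-module. Let $A'$ be the finite group of characters which are obtained by composing $f\mapsto f_1$ with a character of $V$. Then $f\in C$ is nontrivial on $gA'$ exactly when $f_g\neq0$. Let $e'\in A'$ be the composition of $f\mapsto f_1(t_0)$ with a nontrivial character of $\Fb$. By the claim, the translates of $e'$ are linearly independent. Let $L$ be the quotient of $\hat C$ by a submodule which is maximal among those meeting $\Fb_2[G]e'$ trivially, and write $A$ and $e$ for the images of $A'$ and $e'$. The characters of $L$ form a subgroup of $C$, so (1) follows from \eqref{E-distance}. The translates of $e$ are still independent, and by maximality
\begin{equation}\label{E-essential}
\text{every nonzero submodule of }L\text{ meets }\Fb_2[G]e\text{ nontrivially}.
\end{equation}

Choose a linear functional $\ell:L\to\Fb_2$ with $\ell(e)=1$ and $\ell(ge)=0$ for $g\neq1$. The module map $m\mapsto\{g\in G:\ell(g^{-1}m)=1\}$ sends $e$ to $\{1\}$ and is injective by \eqref{E-essential}. We use it to identify $L$ with a module of subsets of $G$ containing $L_0$.

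A nonzero element of $L$ with finite orbit would generate a finite submodule. This is ruled out by \eqref{E-essential}, as $L_0$ has no nonzero finite submodule. Suppose finally that $m\in L$ is fixed modulo $L_0$ by a finite-index subgroup $H$. Then $h\mapsto1_{hm}-1_m$ is a cocycle $H\to\ell^2(G)$. Since $H$ has property T, it is a coboundary \cite[Thms.\ 1.7.1 and 2.12.4]{BHV}. So there is a $\xi\in\ell^2(G)$ such that $1_m-\xi$ is constant on each coset $Hg$. The cosets are infinite and $\xi$ vanishes at infinity, so the constants are $0$ or $1$. Thus $\xi$ is integer-valued and hence finitely supported, and $m$ differs by a finite set from an $H$-invariant set. This set lies in $L$ and has finite orbit, so it is empty. Therefore $m\in L_0$, which proves (2).
\end{proof}

We fix such $L$ and $A$ for the rest of the section.

\subsection{Approximate representations}
Give the unitary group $\cU(R)$ the $\|\cdot\|_2$-topology, so that $\cU(R)^L$ is a Polish space. For $\alpha\in\Act(G,R)$ and $\pi\in\cU(R)^L$, list the countably many numbers
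\[ \|\pi(m+m')-\pi(m)\pi(m')\|_2,\qquad\|\alpha_g(\pi(m))-\pi(gm)\|_2\qquad(m,m'\in L,\ g\in G) \]
in a fixed order as $r_1,r_2,\dots$, and put $D_\alpha(\pi)=\sum_l2^{-l}r_l$. This is a continuous function of the pair $(\alpha,\pi)$, and it vanishes exactly when $\pi$ is an equivariant representation of $L$. We also use the pseudometric
\[ d(\pi,\pi')=\bigg(\frac1{|A|}\sum_{m\in A}\|\pi(m)-\pi'(m)\|_2^2\bigg)^{1/2}. \]

\begin{lemma}\label{L-cluster}
For every $0<\varepsilon\leq1/4$ there is an $\eta>0$ such that, whenever $\alpha\in\Erg(G,R)$ and $D_\alpha(\pi),D_\alpha(\pi')<\eta$, either $d(\pi,\pi')<\varepsilon$ or $d(\pi,\pi')>1/2$.
\end{lemma}

\begin{proof}
Suppose not. Then there are ergodic actions $\alpha^k$ and maps $\pi_k,\pi'_k$ with $D_{\alpha^k}(\pi_k)\to0$, $D_{\alpha^k}(\pi'_k)\to0$, and $\varepsilon\leq d(\pi_k,\pi'_k)\leq1/2$. Put $\xi_k(m)=\pi_k(m)\pi'_k(m)^*$. After passing to a subsequence, the limit $\psi(m)=\lim_k\tau(\xi_k(m))$ exists for all $m\in L$. We have $\psi(0)=1$ and
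\[ \langle\xi_k(m),\xi_k(m')\rangle=\tau\big(\pi_k(m')^*\pi_k(m)\,\pi'_k(m)^*\pi'_k(m')\big)\longrightarrow\psi(m-m'). \]
So $\psi$ is positive definite, and it is the Fourier transform of a probability measure $\nu$ on $\hat L$.

Regard the elements of $L$ as functions on $\hat L$. For a finite linear combination $h=\sum c_mm$ put $h_k=\sum c_m\xi_k(m)\in R$ and $gh=\sum c_m(gm)$. Then
\[ \langle h_k,h'_k\rangle\to\langle h,h'\rangle_{L^2(\nu)},\qquad\tau(h_k)\to\int h\,d\nu,\qquad\|\alpha_g^k(h_k)-(gh)_k\|_2\to0 . \]
We apply this to $h=1-|A|^{-1}\sum_{m\in A}m$, which is the indicator function of the set of characters that are nontrivial on $A$. Let $p=\int h\,d\nu$. By ergodicity and \eqref{E-gap},
\[ \langle\alpha^k(\Delta)h_k,h_k\rangle\leq|\tau(h_k)|^2+\tfrac14\big(\|h_k\|_2^2-|\tau(h_k)|^2\big). \]
On the other hand $h\cdot\Delta h\geq h/2$ pointwise, by Lemma~\ref{L-module}(1). In the limit we get $p/2\leq p^2+(p-p^2)/4$, so that $p=0$ or $p\geq1/3$. But $d(\pi_k,\pi'_k)^2\to2p$, which forces $0<p\leq1/8$. This is a contradiction.
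\end{proof}

For each integer $k\geq2$ fix an $\eta_k$ as in the lemma for $\varepsilon=2^{-k}$. For ergodic $\alpha$ put
\[ S_k(\alpha)=\{\pi\in\cU(R)^L:D_\alpha(\pi)<\eta_k\}. \]
This set is open, and it contains the trivial representation. By the lemma and the triangle inequality, $d(\pi,\pi')<2^{-k}$ defines an equivalence relation on $S_k(\alpha)$. We call its classes the {\it $k$-clusters} of $\alpha$. They are open, and so there are only countably many of them.

For a $k$-cluster $Z$, let $x_Z$ be the unique element of least $\|\cdot\|_2$-norm in the $\|\cdot\|_2$-closed convex hull of $\{\pi(e):\pi\in Z\}$. It is a contraction in $R$, and
\begin{equation}\label{E-centre}
\|x_Z-\pi(e)\|_2\leq|A|^{1/2}2^{-k}\qquad(\pi\in Z).
\end{equation}
The construction is canonical. An automorphism $\theta$ of $R$ carries the $k$-clusters of $\alpha$ bijectively to those of $\theta\alpha\theta^{-1}$, and $x_{\theta Z}=\theta(x_Z)$.

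\subsection{Extensions}
We next show that equivariant representations of $L$ are plentiful in extensions of a given action. A {\it symmetry} is a self-adjoint unitary.

\begin{lemma}\label{L-extension}
Let $\alpha\in\Act(G,R)$ and let $a\in R$ be a nonscalar symmetry. Then there are a system $(M,\beta)$ with $M\cong R$, an equivariant embedding $\iota:(R,\alpha)\to(M,\beta)$, and equivariant representations $\pi,\rho:L\to\cU(M)$ such that
\[ \iota(a)=\pi(e)\rho(e)\pi(e) \]
and the representation of $G$ on $L^2(M)\ominus L^2(\iota(R))$ has no nonzero finite-dimensional subrepresentation. In particular, if $\alpha$ is ergodic or weakly mixing then so is $\beta$.
\end{lemma}

\begin{proof}
Let $B$ be the tracial tensor product of copies of $R$ indexed by $L$, and write $x^{(v)}$ for the copy of $x$ at $v\in L$. Let $G$ act on $B$ by $\gamma_g(x^{(v)})=\alpha_g(x)^{(gv)}$. The unrestricted wreath product $W=\cU(R)^L\rtimes L$, regarded as a discrete group, has an action $\sigma$ on $B$. Here $u=(u_v)_{v\in L}$ acts by $\bigotimes_v\Ad u_v$, and the element $t_w$ corresponding to $w\in L$ acts by $x^{(v)}\mapsto x^{(v+w)}$. Let $G$ act on $W$ by $(g\cdot u)_{gv}=\alpha_g(u_v)$ and $g\cdot t_w=t_{gw}$. Then $\gamma_g\sigma_u\gamma_g^{-1}=\sigma_{g\cdot u}$ for all $u\in W$.

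Recall that each $m\in L$ is a subset of $G$. Define $u(m)\in\cU(R)^L$ by
\[ u(m)_{ge}=\alpha_g(a)\quad\text{for }g\in m, \]
with all other coordinates equal to $1$. Since $a^2=1$, the map $m\mapsto u(m)$ is a homomorphism, and $g\cdot u(m)=u(gm)$. Let $\Lambda_0$ be the normal subgroup of $W$ consisting of the finitely supported elements of $\cU(R)^L$. Let $\Lambda$ be the subgroup generated by $\Lambda_0$ and all the $u(m)$ and $t_w$. Both are $G$-invariant.

We first identify $Q=\Lambda/\Lambda_0$. The element $u(m)$ lies in $\Lambda_0$ exactly when $m\in L_0$, and $t_vu(m)t_v$ is supported on $v+Ge$. For $v\neq v'$ the sets $v+Ge$ and $v'+Ge$ have at most two points in common, since by linear independence the equation $v+v'=ge+he$ determines the pair $\{g,h\}$. Hence the groups $t_vu(L)t_v$ commute and are independent modulo $\Lambda_0$. Every element of $\Lambda$ is thus congruent modulo $\Lambda_0$ to a finite product
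\begin{equation}\label{E-normal}
\Big(\prod_vt_vu(m_v)t_v\Big)t_w ,
\end{equation}
in which $w$ and the classes $m_v+L_0$ are uniquely determined. In other words
\[ Q\cong\Big(\bigoplus_{v\in L}L/L_0\Big)\rtimes L . \]
In particular $Q$ is countable and metabelian. Moreover every nontrivial element of $Q$ has infinite $G$-orbit. Indeed, suppose that the class of \eqref{E-normal} has finite orbit. Applying Lemma~\ref{L-module}(2) three times, we find that $w=0$, that the finite set $\{v:m_v\notin L_0\}$ is contained in $\{0\}$, and that $m_0\in L_0$.

The automorphism $\sigma_u$ is outer for every $u\in\Lambda\setminus\Lambda_0$. To see this, note that an inner automorphism $\varphi$ of $B$ satisfies $\|\varphi(b_k^{(v_k)})-b_k^{(v_k)}\|_2\to0$ for all sequences of unitaries $b_k\in R$ and distinct points $v_k\in L$. If $w\neq0$ in \eqref{E-normal}, then $\sigma_u$ violates this when the $b_k$ are centred. If $w=0$, then some $m_v$ is infinite, so there are distinct $v_k$ and elements $g_k\in G$ with $u_{v_k}=\alpha_{g_k}(a)$. In this case take $b_k=\alpha_{g_k}(b)$, where $b$ is a unitary which does not commute with $a$.

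On $\Lambda_0$ the action $\sigma$ is implemented by the $\Lambda$-equivariant homomorphism $u\mapsto\bigotimes_vu_v\in\cU(B)$. A section of $\Lambda\to Q$ therefore gives a cocycle action of $Q$ on $B$. Let $M$ be the corresponding twisted crossed product \cite{Su}. Thus $M$ is the tracial algebra generated by $B$ and a unitary representation $\lambda$ of $\Lambda$ such that
\[ \lambda(u)b\lambda(u)^*=\sigma_u(b)\quad(u\in\Lambda,\ b\in B),\qquad\lambda(u)=\bigotimes_vu_v\quad(u\in\Lambda_0), \]
and $\tau(b\lambda(u))=0$ for $b\in B$ and $u\notin\Lambda_0$. By outerness $M$ is a II$_1$ factor. On $L^2(M)$, the commutant $M'$ is the fixed point algebra for the action $\Ad\lambda$ of $\Lambda$ on the injective algebra $B'$, and this action factors through the amenable group $Q$. So $M'$ is injective, hence so is $M$, and $M\cong R$.

The formula $\beta_g(b\lambda(u))=\gamma_g(b)\lambda(g\cdot u)$ respects the relations above and the trace, and so it defines an action of $G$ on $M$. Put
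\[ \iota(x)=x^{(0)},\qquad\pi(m)=\lambda(t_m),\qquad\rho(m)=\lambda(u(m)). \]
These maps are equivariant. Since $e=\{1\}$ we have $\rho(e)=a^{(e)}$, and therefore $\pi(e)\rho(e)\pi(e)=a^{(0)}=\iota(a)$.

It remains to examine $L^2(M)\ominus L^2(\iota(R))$. It is the orthogonal direct sum of subspaces of two kinds. Those of the first kind are the spaces $L^2(B)\lambda(u)$, one for each nontrivial element of $Q$. Those of the second kind are indexed by the nonempty finite sets $T\subseteq L\setminus\{0\}$, and are spanned by the elementary tensors which are centred at the points of $T$, arbitrary at $0$, and equal to $1$ elsewhere. The group $G$ permutes these summands, and all orbits are infinite. Let $P_i$ be the projections onto the summands, and let $P$ be the projection onto a finite-dimensional invariant subspace of their sum. Then $i\mapsto\Tr(PP_i)$ is summable and constant on orbits. It therefore vanishes, and $P=0$.
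\end{proof}

\subsection{Classification by countable structures}
Let $\cG$ be the set of all $\alpha\in\Erg(G,R)$ for which $R$ is generated as a von Neumann algebra by the elements $x_Z$, where $Z$ ranges over the $k$-clusters of $\alpha$ for all $k\geq2$. This set is invariant under conjugation.

\begin{lemma}\label{L-comeager}
Let $\cX$ be either $\Erg(G,R)$ or $\WM(G,R)$. Then $\cG\cap\cX$ is comeager in $\cX$.
\end{lemma}

\begin{proof}
For a nonscalar symmetry $a\in R$ and $k\geq2$, let $O(a,k)$ be the set of all $\alpha\in\cX$ for which there are $\pi,\rho\in S_k(\alpha)$ with
\[ \|a-\pi(e)\rho(e)\pi(e)\|_2<2^{-k}. \]
It is open in $\cX$ because $D_\alpha(\pi)$ is continuous in $\alpha$. To see that it is dense, let $\alpha\in\cX$ and consider a neighbourhood $Y_{\alpha,K,\Omega,3\delta}$ with $a\in\Omega$ and $\delta<2^{-k}$. Take $(M,\beta)$, $\iota$, $\pi$, $\rho$ from Lemma~\ref{L-extension}, and then a $\beta'$ and an isomorphism $\theta$ from Lemma~\ref{L-transfer}. The action $\beta'$ lies in the neighbourhood, and it lies in $\cX$ since it is conjugate to $\beta$. The equivariant representations $\theta\circ\pi$ and $\theta\circ\rho$ show that $\beta'\in O(a,k)$.

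Fix a countable set of nonscalar symmetries generating $R$, and let $\alpha$ belong to $O(a,k)$ for all $a$ in this set and all $k$. By \eqref{E-centre}, for each such $a$ and $k$ there are $k$-clusters $Z$ and $Z'$ with
\[ \|a-x_Zx_{Z'}x_Z\|_2\leq(1+3|A|^{1/2})2^{-k}. \]
Hence $\alpha\in\cG$.
\end{proof}

\begin{theorem}\label{T-classifiable}
Let $G$ be a countably infinite group with property T. Then there is an invariant Borel set $\cG\subseteq\Erg(G,R)$ on which conjugacy admits classification by countable structures, such that $\cG$ is comeager in $\Erg(G,R)$ and $\cG\cap\WM(G,R)$ is comeager in $\WM(G,R)$.
\end{theorem}

\begin{proof}
We take the set $\cG$ defined above, so that comeagerness is given by Lemma~\ref{L-comeager}.

We begin by enumerating the clusters in a Borel way. Fix a dense sequence $(\pi_i)$ in $\cU(R)^L$. Clusters are open, so each cluster $Z$ contains terms of the sequence, and these are dense in $Z$. Label a pair $(k,Z)$, with $Z$ a $k$-cluster, by $(k,i)$, where $i$ is least such that $\pi_i\in Z$. For fixed $k$, $i$, and $l$, the condition that $\pi_i$ and $\pi_l$ lie in the same $k$-cluster of $\alpha$ is Borel in $\alpha$. Hence the infinite set of labels in use depends on $\alpha$ in a Borel way. Furthermore, $x_Z$ is the $\|\cdot\|_2$-limit as $N\to\infty$ of the element of least norm in the convex hull of $\{\pi_l(e):l\leq N,\ \pi_l\in Z\}$, and this element depends only on the finite set $\{l\leq N:\pi_l\in Z\}$. Listing the labels according to a fixed enumeration of $\Nb^2$, we obtain Borel maps $\alpha\mapsto x_i^\alpha$, $i\in\Nb$, on $\Erg(G,R)$ such that $(x_i^\alpha)_i$ lists the elements $x_Z$, once for each pair $(k,Z)$. In particular $\cG$ is Borel, as membership in it means that the rational $^*$-polynomials in the $x_i^\alpha$ approximate each element of a fixed countable dense subset of $R$.

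Define a structure $\mathfrak A_\alpha$ on $\Nb$ as follows. For all $l\geq1$, $g_1,\dots,g_l\in G$, $\epsilon_1,\dots,\epsilon_l\in\{1,*\}$, and every open disc $O\subseteq\Cb$ with rational centre and radius, there is an $l$-ary relation which holds of $(i_1,\dots,i_l)$ when
\[ \tau\big(\alpha_{g_1}(x_{i_1}^\alpha)^{\epsilon_1}\cdots\alpha_{g_l}(x_{i_l}^\alpha)^{\epsilon_l}\big)\in O . \]
The language is countable and $\alpha\mapsto\mathfrak A_\alpha$ is Borel. Conjugate actions have isomorphic structures, because the clusters and the elements $x_Z$ are canonical.

Conversely, let $\alpha,\beta\in\cG$ and let $\varphi:\mathfrak A_\alpha\to\mathfrak A_\beta$ be an isomorphism. Then the families $(\alpha_g(x_i^\alpha))_{g,i}$ and $(\beta_g(x_{\varphi(i)}^\beta))_{g,i}$ have the same $^*$-distribution, and each of them generates $R$. So there is an automorphism $\theta$ of $R$ with $\theta(\alpha_g(x_i^\alpha))=\beta_g(x^\beta_{\varphi(i)})$ for all $g$ and $i$. It conjugates $\alpha$ to $\beta$.
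\end{proof}

\begin{remark}
The exceptional meager set cannot be dispensed with, since $\WM(G,R)$ as a whole does not admit classification by countable structures \cite[Thm.\ 4.4]{KLP}.
\end{remark}

\section{Generic turbulence and property T}

\begin{theorem}\label{T-main}
For a countably infinite group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ does not have property T,
\item the action of $\Aut(R)$ on $\WM(G,R)$ is generically turbulent,
\item the action of $\Aut(R)$ on $\Erg(G,R)$ is generically turbulent,
\item no invariant comeager Borel subset of $\WM(G,R)$ admits classification by countable structures,
\item no invariant comeager Borel subset of $\Erg(G,R)$ admits classification by countable structures,
\item for every system $(N,\gamma)$, the generic action in $\Act(G,R)$ is disjoint from $\gamma$.
\end{enumerate}
The equivalence of (1) and (6) holds for all second countable locally compact groups.
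\end{theorem}

\begin{proof}
By Theorems~\ref{T-turbulent} and \ref{T-disjoint}, (1) implies (2), (3), and (6). The implications (2)$\Rightarrow$(4) and (3)$\Rightarrow$(5) are Hjorth's theorem, and each of (4) and (5) implies (1) by Theorem~\ref{T-classifiable}.

Suppose finally that $G$ has property T. Every action close enough to the trivial action almost fixes a given centred unitary on a compact Kazhdan set, and so is not ergodic. Such an action fixes a nonzero centred self-adjoint contraction $b\in R$. The linear map $\Cb^2\to R$ with $(1,1)\mapsto1$ and $(1,-1)\mapsto b$ is then an equivariant Markov map, where $\Cb^2$ carries the uniform trace and the trivial action $\gamma$. So $\gamma^\perp$ misses a nonempty open set, and (6) fails.
\end{proof}

\begin{remark}
When $G$ has property T, the last paragraph shows that $\Erg(G,R)$ is not dense in $\Act(G,R)$. We do not decide whether every conjugacy class in this larger space must be meager for an infinite group with property T. Nor do we know whether Theorem~\ref{T-classifiable} extends to nondiscrete groups.
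\end{remark}

\end{document}
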